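\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}
\title{Every infinite primitive $\omega$-categorical structure is a Cayley object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A structure is a Cayley object if some group of automorphisms acts regularly on it. Cameron raised the problem of deciding which countable homogeneous structures are Cayley objects. We settle the primitive $\omega$-categorical case: every countably infinite structure of this kind is a Cayley object. We also prove that every transitive $\omega$-categorical structure without algebraicity is a Cayley object for a finitely generated free group, and that rank three suffices when the structure is also primitive.
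\end{abstract}

\maketitle

\section{Introduction}
A relational structure $M$ is a \emph{Cayley object} for a group $R$ if its domain can be identified with $R$ so that all left multiplications are automorphisms. It is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. Throughout, $M$ has a countable relational language $L$ and a countably infinite domain $\Omega$, and $G=\Aut(M)$. We call $M$ \emph{transitive} or \emph{primitive} if $G$ is. By the Ryll-Nardzewski theorem, $M$ is \emph{$\omega$-categorical} if and only if $G$ has finitely many orbits on each $\Omega^n$; these orbits are then definable without parameters. Every homogeneous structure in a finite language is $\omega$-categorical. See \cite{C90} for background.

The problem of which homogeneous structures are Cayley objects, and for which groups, was raised by Cameron \cite{C00} and is surveyed in \cite{C26}. It has been studied one family at a time. The random graph is a Cayley graph of a large class of groups \cite{CJ}, and abelian groups act regularly on the rational Urysohn space \cite{CV} and on the generic multiorders \cite{C12}. Henson's $K_n$-free graphs \cite{He} with $n\ge4$ admit no regular abelian group. Cherlin \cite{Ch} answered a question of Cameron by showing that they are Cayley graphs of the free group of countable rank, and his methods apply to related digraphs and metric spaces. More recently, de la Nuez Gonz\'alez and Sullivan \cite{NS} constructed sharply $k$-homogeneous actions, for $k\le3$, of finitely generated virtually free groups on a range of homogeneous structures. For $k=1$ and a transitive structure, these actions are regular. Our aim is a result that needs no description of the structure and no preferred way of amalgamating its finite substructures.

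By Sabidussi's criterion \cite{Sa}, whose proof applies to any relational structure, $M$ is a Cayley object for $R$ if and only if $G$ has a regular subgroup isomorphic to $R$. We use it in the following form. The \emph{Schreier graph} of a family $(f_j)$ of partial permutations of a set has one edge from $x$ to $f_j(x)$ for each $j$ and each $x\in\dom f_j$. Directions are ignored in speaking of components and cycles, and loops and parallel edges count as cycles.

\begin{lemma}\label{tree}
If the Schreier graph of a family of automorphisms of $M$ is a tree, then the family freely generates a regular subgroup of $G$.
\end{lemma}
\begin{proof}
Connectedness gives transitivity. A nonempty reduced word with a fixed point would give a closed walk without backtracking, and a tree has none.
\end{proof}

For a finite set $A\subseteq\Omega$, the \emph{algebraic closure} $\acl(A)$ is the union of the finite orbits of the pointwise stabilizer $G_{(A)}$. We say that $M$ has \emph{no algebraicity} if $\acl(A)=A$ for all finite $A$. For a homogeneous structure, this says that its finite substructures have the strong amalgamation property \cite{C90}. An $\omega$-categorical structure has only finitely many $G$-invariant equivalence relations, and we write $e(M)$ for the largest finite number of classes of such a relation.

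\begin{theorem}\label{main}
Let $M$ be a countably infinite, transitive, $\omega$-categorical structure.

(i) If $\acl(\{a\})=\{a\}$ for all $a\in\Omega$, then $M$ is a Cayley object for the free group of countably infinite rank. This holds whenever $M$ is primitive.

(ii) If $M$ has no algebraicity, then $M$ is a Cayley object for the free group $F_r$ for every integer $r\ge e(M)+2$. If $M$ is also primitive, this holds for every $r\ge3$.
\end{theorem}

\begin{corollary}
Let $M$ be a countably infinite homogeneous structure in a finite relational language. If $M$ is primitive, then it is a Cayley object. If $M$ has strong amalgamation, then the following are equivalent:

(i) $M$ is transitive;

(ii) $M$ is a Cayley object;

(iii) $M$ is a Cayley object for a finitely generated free group.
\end{corollary}

In particular, every countably infinite vertex-primitive $\omega$-categorical graph is a Cayley graph. The Petersen graph shows that the finite analogue is false.

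The two parts of Theorem \ref{main} need different methods.
\medskip

(a) Part (i) is a short back-and-forth argument with Neumann's separation lemma, in the spirit of Macpherson's construction of dense free subgroups \cite{Ma}. Whenever two points have to be joined, a new generator is used.

(b) Part (ii) is the main work. With finitely many generators, choices made early in the construction might prevent two points from ever being joined. We give three generators three different roles. The first is the shift of an iterated ultrapower of an expansion $\N$ of $M$. Its powers make room for the second, which joins points having the same type over $\N$; two automorphisms are used in a similar way in \cite{Ma,KR}. The third changes types over $\N$. To show that it can always do so in enough ways, we use a theorem of Hanson \cite{Ha} on Lascar strong automorphisms.
\medskip

Transitivity alone does not suffice in (i), and $\omega$-categoricity cannot be dropped from (ii); see \S\ref{examples}. We do not decide which structures with $\acl(\{a\})\ne\{a\}$ are Cayley objects. The rank in (ii) cannot be lowered to one, as $(\mathbb{Q},<)$ shows, and the following remains open.

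\begin{question}
Is every countably infinite primitive $\omega$-categorical structure a Cayley object for a finitely generated group? Can the group be taken to be $F_2$?
\end{question}

We construct the shift in \S2 and treat Lascar strong automorphisms in \S3. Theorem \ref{main} is proved in \S4, apart from one proposition, whose proof occupies \S5.

\section{The structure $\N^*$ and its shift}
In this section and the next, $M$ is $\omega$-categorical.

\subsection{The construction}
Let $\N$ be the two-sorted structure consisting of $M$, the power set of $\Omega$, and the membership relation. It has cardinality $\cc=2^{\aleph_0}$. In $\N$ and its elementary extensions, elements of the first sort are called \emph{points}. We write $x\equiv_Ay$ if $x$ and $y$ have the same type over $A$.

\begin{lemma}\label{points}
The following hold in every elementary extension of $\N$.

(i) A formula without parameters whose free variables range over points is equivalent to an $L$-formula.

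(ii) Suppose $M$ has no algebraicity. If $A$ is a set of points and $x\notin A$ is a point, then every formula in $\tp(x/A)$ has infinitely many solutions.
\end{lemma}
\begin{proof}
(i) The group $G$ acts on $\N$ by automorphisms. So the formula defines a $G$-invariant subset of some $\Omega^n$, which is $L$-definable. The equivalence of the two formulas is a sentence true in $\N$.

(ii) Let $\varphi(v,\bar a)$ be such a formula. By (i), the tuple $(x,\bar a)$ has the type of a tuple $(x',\bar a')$ from $\Omega$. The orbit of $x'$ under the stabilizer of $\bar a'$ is infinite. Hence $\varphi(v,\bar a')$ has infinitely many solutions, and so does $\varphi(v,\bar a)$.
\end{proof}

We now form an iterated ultrapower of $\N$, a construction due to Gaifman (see \cite[\S6.5]{CK}). Let $I$ be the set of finite subsets of $\cc$. Let $U$ be an ultrafilter on $I$ containing $\{i\in I:\xi\in i\}$ for every $\xi<\cc$. Consider a property of $(i_j)_{j\in\mathbb{Z}}\in I^{\mathbb{Z}}$ that depends only on the coordinates $j_1<\dots<j_k$. We say that it holds \emph{almost everywhere} if it holds
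$$\text{for $U$-most }i_{j_k},\quad\dots,\quad\text{for $U$-most }i_{j_1}.$$
Thus the largest coordinate is quantified outermost. Adding dummy coordinates does not affect this definition.

\begin{definition}
Let $\N^*$ consist of the functions from $I^{\mathbb{Z}}$ to a sort of $\N$ that depend on finitely many coordinates, with equality and all relations interpreted almost everywhere. Define the \emph{shift} $g$ by
$$(gx)\big((i_j)_j\big)=x\big((i_{j+1})_j\big).$$
We identify $\N$ with the constant functions, and write $W$ for the set of points of $\N^*$ outside $\Omega$.
\end{definition}

\L o\'s's theorem holds with its usual proof. Hence $\N\prec\N_m\prec\N^*$, where $\N_m$ consists of the elements represented by functions of the coordinates in $[-m,m]$. The shift preserves the order of the coordinates, so it is an automorphism of $\N^*$. It fixes $\N$ pointwise, and it raises the coordinates on which a function depends by one.

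\subsection{Two properties of $\N^*$}

\begin{lemma}\label{realize}
Let $A\subseteq\N^*$ be finite. Every finitely satisfiable set $\Sigma$ of at most $\cc$ formulas with parameters in $\N\cup A$ is realized in $\N^*$. In particular, a $1$-type over a subset of $\N\cup A$ all of whose formulas have infinitely many solutions has uncountably many realizations in $\N^*$.
\end{lemma}
\begin{proof}
Choose $m$ with $A\subseteq\N_m$, and write $\Sigma=\{\varphi_\xi:\xi<\cc\}$. For each $i\in I$, choose an assignment $\bar x^{(i)}$ in $\N_m$ satisfying $\varphi_\xi$ for all $\xi\in i$. Represent its entries by functions of the coordinates in $[-m,m]$, and put
$$\bar x\big((i_j)_j\big)=\bar x^{(i_{m+1})}\big((i_j)_j\big).$$
The coordinate $m+1$ is quantified outermost, and $\xi\in i_{m+1}$ for $U$-most $i_{m+1}$. So $\bar x$ satisfies every $\varphi_\xi$. For the last assertion, use $\aleph_1$ variables that are required to be distinct realizations of the type.
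\end{proof}

\begin{lemma}\label{shift}
(i) Let $x\equiv_{\N}y$ be points of $\N^*$, and let $\bar d\equiv_\Omega\bar d'$ be finite tuples of points of $\N^*$. Then $(g^nx,\bar d)\equiv_\Omega(g^ny,\bar d')$ for all sufficiently large $n$.

(ii) Every orbit of $\langle g\rangle$ on $W$ is infinite.
\end{lemma}
\begin{proof}
(i) Fix representing functions. Take $n$ so large that the coordinates used by $g^nx$ and $g^ny$ all exceed those used by $\bar d$ and $\bar d'$. Given a formula $\varphi(v,\bar w)$ with parameters in $\Omega$, put
$$X=\{u\in\Omega:\N^*\models\varphi(u,\bar d)\}.$$
This set is an element of $\N$. To evaluate $\varphi(g^nx,\bar d)$, we first fix the coordinates used by $g^nx$, which then takes a value $u\in\Omega$. The remaining quantifiers assert that $u\in X$. Since $g$ fixes $X$, we obtain
\begin{equation}\label{far}
\N^*\models\varphi(g^nx,\bar d)\iff\N^*\models g^nx\in X\iff\N^*\models x\in X.
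\end{equation}
The tuple $\bar d'$ gives the same set $X$, because $\bar d\equiv_\Omega\bar d'$. Also $x\in X$ if and only if $y\in X$, because $x\equiv_{\N}y$. This proves (i).

(ii) Let $x\in W$. Apply \eqref{far} with $\bar d=x$ and the formula $v=w$. Then $X$ is empty, so $g^nx\ne x$ for all large $n$.
\end{proof}

\section{Lascar strong automorphisms}
Fix a $\kappa$-saturated and strongly $\kappa$-homogeneous elementary extension $\C$ of $\N^*$, where $\kappa=(2^{\cc})^{++}$. For $A\subseteq\C$, let $\Gamma_A$ be the pointwise stabilizer of $A$ in $\Aut(\C)$. For sets and tuples of size less than $\kappa$, having the same type over $A$ means lying in the same $\Gamma_A$-orbit.

A \emph{submodel} is an elementary substructure of $\C$ of size at most $\cc$. For a finite set $A$, let $\Lambda_A$ be the group generated by all $\Gamma_B$, where $B$ is a submodel containing $A$. It is a normal subgroup of $\Gamma_A$, and its elements are the \emph{Lascar strong automorphisms} over $A$.

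We need three standard facts about coheirs; see \cite[\S8.1]{TZ}. Tuples in this section have length at most $\cc$.

\begin{lemma}\label{coheir}
Let $C$ be a submodel.

(i) Every type over $C$ is finitely satisfiable in $C$. A type finitely satisfiable in $C$ extends, over any larger parameter set, to a complete type finitely satisfiable in $C$.

(ii) If $x\equiv_Cx'$ and $\tp(y/Cxx')$ is finitely satisfiable in $C$, then $x\equiv_{Cy}x'$.

(iii) If $x\equiv_Cx'$, then there is a sequence $(u_\xi)_{\xi<(2^{\cc})^+}$ such that the pairs $(x,u_\xi)$, $(x',u_\xi)$ and $(u_\xi,u_\eta)$, for $\xi<\eta$, all have the same type over $C$.
\end{lemma}

For (iii), extend $\tp(x/C)$ to a type over $\C$ that is finitely satisfiable in $C$. Let $u_\xi$ realize its restriction to $C$, $x$, $x'$ and the earlier terms.

\begin{lemma}\label{finite}
Let $A$ be a finite set of points. The orbits of $\Lambda_A$ on the points of $\C$ are the classes of an equivalence relation that is $L$-definable over $A$ and has finitely many classes.
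\end{lemma}
\begin{proof}
The orbit relation is $\Gamma_A$-invariant, since $\Lambda_A$ is normal in $\Gamma_A$. By Lemma \ref{points}(i) there are finitely many types of pairs of points over $A$, each isolated by an $L$-formula. So the relation is $L$-definable over $A$. Points with the same type over a fixed submodel containing $A$ are equivalent, so there are at most $2^{\cc}$ classes. By saturation, a definable equivalence relation with fewer than $\kappa$ classes has finitely many.
\end{proof}

For $A=\varnothing$, we denote this relation by $E$. It is $L$-definable without parameters, so it has the same number $e_0$ of classes in $M$ as in $\C$. In particular $e_0\le e(M)$.

The next proposition is a form of Hanson's full existence theorem for bounded ultraimaginary independence \cite{Ha}. We include a proof of the version we need.

\begin{proposition}\label{generate}
Let $A$ be a finite subset of a submodel $B$. There is $\tau\in\Lambda_A$ such that $\Gamma_B$ and $\Gamma_{\tau B}$ generate $\Lambda_A$.
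\end{proposition}
\begin{proof}
Let the tuple $b$ enumerate $B$, and let $X$ be its $\Gamma_A$-orbit. Each member of $X$ enumerates a submodel containing $A$. Types written without a base are over $A$. Let $S$ be the compact space of types of pairs from $X$; it has at most $2^{\cc}$ elements. For $p\in S$, put
$$R(p)=\{\tp(x,x'):x,x',y\in X\text{ and }\tp(x,y)=\tp(x',y)=p\}.$$
For fixed $q\in S$, the set $\{p:q\in R(p)\}$ is closed, being a continuous image of a closed set of types of triples. By compactness, every chain of sets of the form $R(p)$ has an upper bound of that form. By Zorn's lemma, we may fix $p$ such that $R=R(p)$ is maximal. Call $p'\in S$ \emph{good} if $R(p')=R$.

\smallskip\noindent\emph{Claim.} For all $x,y\in X$ there is $x'\in\Lambda_Ax$ such that $\tp(x,x')\in R$ and $\tp(x',y)$ is good.

\smallskip\noindent\emph{Proof of the claim.} Choose $w\in X$ with $\tp(x,w)=p$. By Lemma \ref{coheir}(i), some $y'\equiv_wy$ has $\tp(y'/wx)$ finitely satisfiable in $w$. Apply an element of $\Gamma_w$ taking $y'$ to $y$, and let $x'$ be the image of $x$. Then $x'\in\Lambda_Ax$ and $\tp(x,x')\in R$, and $\tp(y/wx')$ is finitely satisfiable in $w$.

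Let $q\in R$. Since $\tp(x',w)=p$, there is $x''\equiv_wx'$ with $\tp(x',x'')=q$. By Lemma \ref{coheir}(i), after moving $x''$ by an element of $\Gamma_{wx'}$, we may assume that $\tp(y/wx'x'')$ is finitely satisfiable in $w$. Lemma \ref{coheir}(ii) gives $\tp(x'',y)=\tp(x',y)$, so $q\in R(\tp(x',y))$. Thus $R\subseteq R(\tp(x',y))$, and maximality proves the claim.
\smallskip

Let $\sim$ be the equivalence relation on $X$ generated by the pairs whose type lies in $R$. It is $\Gamma_A$-invariant. By the claim, every class contains some $x'$ with $\tp(x',b)$ good. Two such elements with the same type over $b$ are equivalent. Hence $\sim$ has at most $2^{\cc}$ classes.

Suppose that $x,x'\in X$ have the same type over a submodel containing $A$. In the sequence given by Lemma \ref{coheir}(iii), two terms must be equivalent. By invariance, $x\sim u_0\sim x'$. Therefore $\Lambda_A$ preserves each class of $\sim$.

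Now apply the claim with $x=y=b$. We obtain $\tau\in\Lambda_A$ such that $p'=\tp(c,b)$ is good, where $c=\tau b$. Put $H=\langle\Gamma_b,\Gamma_c\rangle\le\Lambda_A$. Suppose that $\tp(c,c')\in R=R(p')$. There is $y\in X$ with $\tp(c,y)=\tp(c',y)=p'$, and some $\sigma\in\Gamma_c$ takes $y$ to $b$. Then $\sigma c'\equiv_bc$, so $c'\in Hc$.

The relation generating $\sim$ is symmetric and $H$-invariant. It follows that $Hc$ contains the class of $c$, and hence contains $\Lambda_Ac$. Since $H$ also contains the stabilizer $\Gamma_c$, we have $H=\Lambda_A$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The case of infinite rank}
For finite $A\subseteq\Omega$, the group $G_{(A)}$ has finitely many orbits, so $\acl(A)$ is finite. The pointwise stabilizer of $\acl(A)$ has finite index in $G_{(A)}$, so $\acl(\acl(A))=\acl(A)$. Call $A$ \emph{closed} if $\acl(A)=A$. The empty set is closed, since $M$ is infinite and transitive.

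The sets $\acl(\{a\})$ all have the same size, and $b\in\acl(\{a\})$ implies $\acl(\{b\})\subseteq\acl(\{a\})$. They therefore form a $G$-invariant partition of $\Omega$ into finite sets. If $M$ is primitive, they are singletons.

Assume now that singletons are closed. We build maps $f_1,f_2,\dots$ in stages, starting from empty maps. At each stage we require that each $f_j$ is the restriction of an element of $G$ to a finite closed set, that all but finitely many $f_j$ are empty, and that the Schreier graph on $\Omega$ is a forest. Two operations preserve these requirements.

\smallskip\noindent\emph{Adding a point $x$ to the domain or range of $f_j$.} By symmetry it suffices to treat the domain. Let $\gamma\in G$ extend $f_j:A\to B$, and put $A'=\acl(A\cup\{x\})$. Let $S$ be the finite set consisting of $A'$ and the ends of all present edges. Neumann's separation lemma says that a group with no finite orbits can move any finite set off any other finite set \cite[\S3.3]{DM}. Applied to $G_{(B)}$ acting on $\Omega\setminus B$, it gives $\delta\in G_{(B)}$ with $\delta\gamma(A'\setminus A)\cap S=\varnothing$. Replace $f_j$ by the restriction of $\delta\gamma$ to $A'$. Each new edge ends at its own new leaf, so no cycle is created.

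\smallskip\noindent\emph{Joining points $a$ and $b$ in different components.} Replace one of the empty maps by $\{(a,b)\}$. This is allowed because $G$ is transitive and $\{a\}$ is closed.
\smallskip

There are countably many such tasks. After all have been carried out, each $f_j$ is an automorphism and the Schreier graph is a tree. Lemma \ref{tree} proves part (i).

\subsection{The case of finite rank}\label{finiterank}
In this subsection and in \S5, $M$ is transitive and $\omega$-categorical and has no algebraicity.

\begin{definition}
An automorphism $\alpha$ of $\C$ is \emph{transverse} if every set of points that is definable both over $\Omega$ and over $\alpha\Omega$ is a union of $E$-classes. Put
$$\mathcal{A}_1=\Gamma_\Omega,\qquad\mathcal{A}_2=\{\alpha:\alpha\text{ is transverse}\},\qquad\mathcal{A}_j=\Aut(\C)\quad(j\ge3).$$
A finite partial map from $W$ to $W$ is \emph{$j$-admissible} if it is the restriction of an element of $\mathcal{A}_j$.
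\end{definition}

Each $\mathcal{A}_j$ is closed under inversion and under multiplication on either side by elements of $\Gamma_\Omega$. The set $\mathcal{A}_2$ is nonempty. Indeed, take $\tau$ from Proposition \ref{generate} with $A=\varnothing$ and $B=\N$. A set definable over both $\Omega$ and $\tau\Omega$ is invariant under $\Lambda_\varnothing$, so $\tau$ is transverse. Hence the empty map is $j$-admissible for every $j$. Restrictions and inverses of $j$-admissible maps are $j$-admissible.

\begin{lemma}\label{extend}
Let $f$ be $j$-admissible, let $x\in W\setminus\dom f$, and let $S\subseteq W$ be countable. There is $y\in W\setminus S$ such that $f\cup\{(x,y)\}$ is $j$-admissible.
\end{lemma}
\begin{proof}
Let $\alpha\in\mathcal{A}_j$ extend $f$. By Lemma \ref{points}(ii) and saturation, the orbit of $x$ under $\Gamma_{\Omega\cup\dom f}$ is uncountable. So this group contains an element $\beta$ such that $y'=\alpha\beta x$ is not in $\Omega$. Also $y'\notin\ran f$, because $\beta x\notin\dom f$.

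By Lemmas \ref{points}(ii) and \ref{realize}, the type of $y'$ over $\Omega\cup\ran f$ has a realization $y\in W\setminus S$. Choose $\beta'\in\Gamma_{\Omega\cup\ran f}$ with $\beta'y'=y$. Then $\beta'\alpha\beta\in\mathcal{A}_j$ extends $f$ and takes $x$ to $y$.
\end{proof}

The following proposition is proved in \S5.

\begin{proposition}\label{chain}
Let $f$ be $2$-admissible, and let $a,b\in W$ be $E$-equivalent. There are a $2$-admissible map $f'\supseteq f$ and a finite sequence in $W$ from $a$ to $b$ in which any two consecutive terms $x,y$ satisfy
$$x\equiv_{\N}y,\qquad\text{or}\qquad f'(x)=y,\qquad\text{or}\qquad f'(y)=x.$$
\end{proposition}

Fix $r\ge e(M)+2$. A \emph{state} consists of a set $V\subseteq W$ and maps $f_1,\dots,f_{r-1}$ such that
\begin{itemize}
\item $V$ is a union of finitely many $\langle g\rangle$-orbits;
\item each $f_j$ is $j$-admissible, with domain and range in $V$;
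\item the Schreier graph of $g,f_1,\dots,f_{r-1}$ on $V$ is a forest.
\end{itemize}
Whenever a new point of $W$ is used below, its $\langle g\rangle$-orbit is added to $V$. By Lemma \ref{shift}(ii), this adds a two-way infinite path as a new component.

Every $E$-class is infinite and meets $\Omega$. So it is preserved by $g$, and it meets $W$ by Lemma \ref{realize}. Choose representatives $a_1,\dots,a_{e_0}\in W$ of the classes. In the initial state, $V$ is the union of their $\langle g\rangle$-orbits, $f_{j+1}=\{(a_1,a_j)\}$ for $2\le j\le e_0$, and the other maps are empty. These maps are admissible because $M$ is transitive, and the Schreier graph is a tree.

Any state extending the initial one can be extended further so as to accomplish any one of the following tasks.

\smallskip\noindent(1) \emph{Put a given $x\in V$ into the domain or range of $f_j$.} If it is not there already, apply Lemma \ref{extend} to $f_j$ or $f_j^{-1}$ with $S=V$. The new edge joins $x$ to a new component.

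\smallskip\noindent(2) \emph{Given an $L$-formula $\varphi(v,\bar d)$ with $\bar d$ in $V$ that has a solution in $\N^*$, put a solution into $V$.} If no entry of $\bar d$ is a solution, then there are uncountably many solutions, by Lemmas \ref{points}(ii) and \ref{realize}. Add one that lies outside $\Omega$.

\smallskip\noindent(3) \emph{Put given $x,y\in V$ with $x\equiv_{\N}y$ into the same component.} Suppose they lie in different components. By Lemma \ref{shift}(i), the map $f_1\cup\{(g^nx,g^ny)\}$ is $1$-admissible for large $n$. The new edge joins the two components and creates no cycle.

\smallskip\noindent(4) \emph{Put given $a,b\in V$ into the same component.} The representatives $a_j$ already lie in one component, so it is enough to do this when $a$ and $b$ are $E$-equivalent. Apply Proposition \ref{chain} to $f_2$, and add to $V$ the orbits of all points that occur in $f'$ or in the sequence. Go through the pairs of $f'\setminus f_2$ one at a time, adding a pair to $f_2$ only if its entries are in different components at that moment. The resulting map is a restriction of $f'$, so it is $2$-admissible. No cycle has been created, and the entries of every pair of $f'$ now lie in one component. Finally, apply (3) to those consecutive terms of the sequence that have the same type over $\N$.
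\smallskip

Each state gives rise to countably many tasks of kinds (1), (2) and (4). By the usual bookkeeping, there is an increasing sequence of states in which every task that arises is eventually accomplished. Let $V$ and $f_1,\dots,f_{r-1}$ now denote the unions along this sequence.

By (2) and the Tarski--Vaught test, $V$ is a countable elementary substructure of the $L$-structure on the points of $\N^*$. Hence $V\cong M$, by $\omega$-categoricity. By (1), each $f_j$ is a permutation of $V$. It is an automorphism, because its finite restrictions are elementary. The shift $g$ also restricts to an automorphism of $V$. The Schreier graph of these $r$ automorphisms has no cycle, and it is connected by (4). Lemma \ref{tree} proves part (ii), since $e(M)=1$ when $M$ is primitive.

\subsection{The role of the hypotheses}\label{examples}
Consider the injective $4$-tuples from $\mathbb{N}$, with the sixteen binary relations $x_i=y_j$. This structure is homogeneous and transitive, and its automorphism group is the symmetric group on $\mathbb{N}$. A regular subgroup would be an infinite sharply $4$-transitive group. By a theorem of Tits and Hall there is no such group \cite[\S7.6]{DM}. So the assumption on $\acl(\{a\})$ cannot be removed from part (i).

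Next let $K$ be a countable group, and equip $K\times\mathbb{N}$ with the relations
$$R_k=\{((s,m),(sk,n)):s\in K,\ m,n\in\mathbb{N}\},\qquad k\in K.$$
This structure is homogeneous and transitive and has no algebraicity. Every automorphism acts on the first coordinate as a left multiplication, so every transitive group of automorphisms maps onto $K$. The choice $K=\mathbb{Q}$ shows that part (ii) fails without $\omega$-categoricity. The choice $K=(\mathbb{Z}/2\mathbb{Z})^d$ shows that the rank in part (ii) cannot be bounded independently of $e(M)$.

\section{Proof of Proposition \ref{chain}}
We first adjust a transverse extension of $f$, so that $a$ and $b$ are joined by a suitable sequence in $\C$. We then copy this sequence into $W$.

\subsection{Adjusting the extension}

\begin{lemma}\label{adjust}
Every $2$-admissible map $f$ extends to a transverse automorphism $\alpha$ such that every orbit of $H=\langle\Gamma_{\N},\Gamma_{\alpha\N}\rangle$ on points is a union of $E$-classes.
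\end{lemma}
\begin{proof}
Let $\alpha_0$ be a transverse extension of $f$. Put $A=\ran f$, and choose a submodel $B$ containing $\N\cup\alpha_0\N\cup A$. Take $\tau\in\Lambda_A$ as in Proposition \ref{generate}, and put $\alpha=\tau\alpha_0$. Then $\alpha$ extends $f$. Since $\N\subseteq B$ and $\alpha\N\subseteq\tau B$, we have
\begin{equation}\label{contains}
H\ge\langle\Gamma_B,\Gamma_{\tau B}\rangle=\Lambda_A.
\end{equation}

Let $Y$ be a set of points definable over both $\Omega$ and $\alpha\Omega$. Then $Y$ is $H$-invariant, so $\tau^{-1}Y=Y$ by \eqref{contains}. Hence $Y$ is also definable over $\tau^{-1}\alpha\Omega=\alpha_0\Omega$. As $\alpha_0$ is transverse, $Y$ is a union of $E$-classes. Thus $\alpha$ is transverse.

Now let $Y$ be an $H$-orbit on points. By \eqref{contains} and Lemma \ref{finite}, it is a finite union of classes of an equivalence relation that is $L$-definable over $A$. So it is defined by an $L$-formula $\varphi(v,\bar w)$, for some tuple of points $\bar w$. Being definable and $\Gamma_{\N}$-invariant, $Y$ is also defined by a formula $\psi(v)$ with parameters in $\N$. The sentence
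$$\exists\bar w\,\forall v\,\big(\varphi(v,\bar w)\leftrightarrow\psi(v)\big)$$
holds in $\C$, and hence in $\N$. Therefore $Y$ is definable over $\Omega$. The same argument with $\alpha\N$ shows that $Y$ is definable over $\alpha\Omega$. Since $\alpha$ is transverse, $Y$ is a union of $E$-classes.
\end{proof}

\subsection{Copying the sequence into $W$}
Let $f$, $a$ and $b$ be as in Proposition \ref{chain}, and take $\alpha$ and $H$ from Lemma \ref{adjust}. Then $a$ and $b$ lie in one $H$-orbit. So there are points
$$a=z_0,\ z_1,\ \dots,\ z_m=b$$
of $\C$ such that each step satisfies $z_i\equiv_{\N}z_{i+1}$ (the \emph{first kind}) or $z_i\equiv_{\alpha\N}z_{i+1}$ (the \emph{second kind}). Choose such a sequence with $m$ minimal, and assign a kind to each step. Then consecutive terms are distinct and the kinds alternate.

A point of $\Omega$ is the only realization of its type over $\N$, so the ends of a step of the first kind lie outside $\Omega$. Likewise the ends of a step of the second kind lie outside $\alpha\Omega$. Each $z_i$ with $0<i<m$ is an end of a step of the first kind, and $a,b\in W$. Thus no $z_i$ lies in $\Omega$. Let $J$ be the set of indices of the ends of steps of the second kind. Then $\alpha^{-1}z_i\notin\Omega$ for all $i\in J$.

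By Lemma \ref{realize}, there are tuples $(y_i)_{0\le i\le m}$ and $(x_i)_{i\in J}$ in $\N^*$ with
$$(y_i)_i\equiv_{\N\cup\ran f\cup\{a,b\}}(z_i)_i,\qquad(x_i)_{i\in J}\equiv_{\N\cup\dom f}(\alpha^{-1}z_i)_{i\in J}.$$
All their entries lie in $W$, and $y_0=a$ and $y_m=b$. Choose $\beta'\in\Gamma_{\N\cup\ran f}$ with $\beta'z_i=y_i$ for all $i$. Choose $\beta\in\Gamma_{\N\cup\dom f}$ with $\beta x_i=\alpha^{-1}z_i$ for all $i\in J$. The automorphism $\beta'\alpha\beta$ is transverse, extends $f$, and takes $x_i$ to $y_i$ for $i\in J$. Hence
$$f'=f\cup\{(x_i,y_i):i\in J\}$$
is $2$-admissible.

If the step from $z_i$ to $z_{i+1}$ is of the first kind, then $y_i\equiv_{\N}y_{i+1}$. If it is of the second kind, then $\alpha^{-1}z_i\equiv_{\N}\alpha^{-1}z_{i+1}$, so $x_i\equiv_{\N}x_{i+1}$; in this case insert $x_i,x_{i+1}$ between $y_i$ and $y_{i+1}$. The resulting sequence from $a$ to $b$ has the required form. This proves Proposition \ref{chain}, and with it Theorem \ref{main}. \qed

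\end{document}
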